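\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\OM}{\Omega\mathcal M}
\newcommand{\Mat}{\mathbf M}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Orbit closures in strata of meromorphic differentials}
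\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the closure of every $\GL^+(2,\RR)$-orbit in a stratum of meromorphic differentials. If the boundary of the convex core contains two non-parallel saddle connections, the closure is an explicit properly immersed manifold with boundary. Otherwise it is given by an explicit formula in terms of the closure of one horocycle orbit. Conversely, the horocycle orbit closure of any compact translation surface gives rise to an orbit closure of the second kind. Using an example of Chaika, Smillie and Weiss, we deduce that the orbit closure theorem of Eskin, Mirzakhani and Mohammadi fails for meromorphic differentials even in a weak form: in every genus $g\ge2$ there is an orbit closure that is not a countable union of manifolds. For every $g\ge 17$, and all admissible orders of poles, there is an orbit closure of non-integer Hausdorff dimension.
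\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\mu=(m_1,\dots,m_n)$ be integers with sum $2g-2$. A point of the stratum $\OM_g(\mu)$ is a compact Riemann surface of genus~$g$ with a differential~$\omega$ whose divisor consists of $n$ labeled points with multiplicities~$m_i$. We call such a point a {\em flat surface}, and denote it by a single letter~$X$. The labeled points with $m_i\ge0$ form the set~$Z$ of {\em zeroes}, and the others form the set~$P$ of {\em poles}. The integrals of~$\omega$ over a basis of $H_1(X\setminus P,Z;\ZZ)$ are local coordinates on the stratum. In these period coordinates the group $G:=\GL^+(2,\RR)$ acts through its linear action on $\CC=\RR^2$.

When there are no poles, Eskin and Mirzakhani~\cite{EM} and Eskin, Mirzakhani and Mohammadi~\cite{EMM} proved that every orbit closure $\ol{GX}$ is an immersed manifold, linear in period coordinates, and Filip~\cite{Filip} proved that it is algebraic. Brown, Eskin, Filip and Rodriguez Hertz~\cite{BEFR} extended measure rigidity to products of such strata.

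In this paper we ask what remains of the orbit closure theorem when there are poles. Such strata arise even if one starts from holomorphic differentials, since the boundary of an orbit closure consists of linear subvarieties of meromorphic strata~\cite{Ben}. Tahar~\cite{TahVeech} determined the Veech groups of flat surfaces with poles, and the orbits that are closed. M\"oller and Mullane~\cite{MM} classified the Teichm\"uller curves in hyperelliptic components. In an appendix to that paper, Bakker and Mullane constructed a real-linear manifold that is not algebraic, so that Filip's theorem does not carry over. Their example is still a manifold, and it is still linear. To our knowledge, it has remained open whether orbit closures in meromorphic strata are manifolds in any reasonable sense. One certainly has to allow a boundary:

\begin{exa}\label{exa:triangle}
A point of $\OM_0(0,0,0,-2)$ is a triple of distinct points of the plane, up to translation. The positively oriented triangles form one orbit. Its closure is obtained by adding the collinear triples, and is a manifold with three boundary components.
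\end{exa}

Our main result is that allowing boundary, corners, or any other stratification does not save the theorem. We denote by $\dimH$ the Hausdorff dimension in period coordinates.

\begin{thm}[Orbit closures need not be manifolds]\label{thm:main}\leavevmode
\begin{enumerate}
\item For every $g\ge2$ there exists $X\in\OM_g(2,1^{2g-2},-2)$ such that $\ol{GX}$ has an open dense subset of Hausdorff dimension strictly between $8$ and~$9$. In particular, $\ol{GX}$ is not a countable union of $C^1$ submanifolds.
\item For every $g\ge17$ and all positive integers $p_1,\dots,p_k$ with $\sum p_i\ge2$, there exists a flat surface~$X$ of genus~$g$, with poles of orders $p_1,\dots,p_k$, such that
\[
8<\dimH\ol{GX}<9 .
\]
\end{enumerate}
\end{thm}
The condition $\sum p_i\ge2$ only excludes a single simple pole, which is forbidden by the residue theorem.

\subsection*{The structure of orbit closures}
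Theorem~\ref{thm:main} is part of a description of all orbit closures. The {\em core} $C(X)$ of a flat surface with poles is the convex hull of its zeroes. It is compact, and its boundary consists of finitely many saddle connections, the {\em boundary saddle connections} of~$X$.

As Example~\ref{exa:triangle} suggests, some singular matrices act on surfaces with poles. Let $\Mat(X)$ be the set of real $2\times2$ matrices~$A$ with $\det A\ge0$ that do not send the period of any saddle connection of~$X$ to zero. We will see that $\Mat(X)$ is a manifold with boundary, with interior~$G$, and that the orbit map extends continuously to a map $A\mapsto AX$ on $\Mat(X)$. We regard $\CC^*$ as a subgroup of~$G$, and write
\[
u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad d_t=\begin{pmatrix}1&0\\0&t\end{pmatrix},\qquad U=\{u_s: s\in\RR\}.
\]

\begin{thm}[Description of orbit closures]\label{thm:structure}
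Let $X$ be a flat surface with at least one pole and at least one saddle connection.
\begin{enumerate}
\item If $X$ has two non-parallel boundary saddle connections, then $A\mapsto AX$ is a proper immersion of $\Mat(X)$ into the stratum, with image $\ol{GX}$.
\item If all boundary saddle connections of~$X$ are horizontal, then
\[
\ol{GX}=\left\{\lambda\, d_tY\ :\ \lambda\in\CC^*,\ t\ge0,\ Y\in\ol{UX},\ d_t\in\Mat(Y)\right\}.
\]
In particular $\dimH\ol{GX}\le 3+\dimH\ol{UX}$.
\end{enumerate}
\end{thm}
After a rotation, every~$X$ is in one of these two cases. The condition $d_t\in\Mat(Y)$ is automatic for $t>0$, while for $t=0$ it says that $Y$ has no vertical saddle connection. In genus zero the description is completely explicit.

\begin{cor}[Genus zero]\label{cor:genus0}
Let $X$ be as in Theorem~\ref{thm:structure}, and of genus zero. Then $\ol{GX}$ is the image of a manifold with boundary under a real-analytic map. Its dimension is~$4$ in case~(1). In case~(2) its dimension is~$2$ if the core has area zero, and $k+3$ otherwise, where $k$ is the dimension of the $\QQ$-span of the moduli of the horizontal cylinders in the core.
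\end{cor}

\subsection*{Horocycle orbits of compact surfaces}
In higher genus, the second case of Theorem~\ref{thm:structure} contains the horocycle dynamics of all holomorphic strata. Let $q$ be a flat surface of genus at least two without poles, and choose a horizontal separatrix leaving a zero to the right. This choice lifts $q$ to a point~$\hat q$ of a finite cover of its stratum. Let $E:=\ol{U\hat q}$, and let $E_\ell\subseteq E$ be the open subset where the chosen separatrix has length greater than~$\ell$. As $\ell\to0$, the sets $E_\ell$ exhaust~$E$.

Let also $R$ be a flat surface with poles, all of whose periods are real, with a saddle connection of period~$1$ joining two distinct zeroes. The simplest example is the plane with the marked points $0$ and~$1$. For small $\ell$ we slit $q$ along the initial segment of length~$\ell$ of the separatrix, slit $\ell R$ along the saddle connection, and glue the two slits crosswise. We denote the result by $q\#_\ell R$.

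\begin{thm}[All horocycle orbit closures occur]\label{thm:universal}
For any $q$ as above, and all sufficiently small $\ell>0$, the following hold.
\begin{enumerate}
\item Let $R$ be the plane, and let $X=q\#_\ell R$. Then an open dense subset of $\ol{GX}$ is identified with $\CC^*\times\RR_{>0}\times E_\ell$ by a diffeomorphism of ambient orbifolds.
\item Let $R$ be arbitrary, let $\tilde q\to q$ be the unramified cover with deck group $H_1(q;\ZZ/2)$, and let $X_\ell=\tilde q\#_\ell R$. Then
\[
\dimH\ol{GX_\ell}\le 3+\dimH\ol{Uq}=\lim_{\ell'\to0}\dimH\ol{GX_{\ell'}} .
\]
\end{enumerate}
\end{thm}

The fractal set behind Theorem~\ref{thm:main} is not ours. It is supplied by the following deep result, to which we apply Theorem~\ref{thm:universal}.
\begin{thm}[{Chaika--Smillie--Weiss \cite[Sec.~1]{CSW}}]\label{thm:CSW}
There exists $q\in\OM_2(1,1)$ such that $5.5\le\dimH\ol{Uq}<6$.
\end{thm}

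The mechanism is that boundary saddle connections cannot become long while a surface stays in a compact set. Thus only the matrices that almost fix their periods can produce recurrence. The core is due to Haiden, Katzarkov and Kontsevich~\cite{HKK}. The ideas of using its boundary to constrain the action of~$G$, and of contracting a direction without saddle connections, are due to Tahar~\cite{TahCount,TahVeech}. Gluing along slits is classical. The additional work needed here is to control {\em all} limit points of an orbit, including those where the core collapses and those where the slit surface degenerates although the surface with poles does not. Such points could otherwise form a set of larger dimension than the fractal part. The homology cover in Theorem~\ref{thm:universal}(2) excludes the second phenomenon, and accounts for the bound $g\ge17$.

We do not know whether the entire closures in Theorem~\ref{thm:main}(1) have non-integer dimension, or whether such examples exist in genus one.

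\subsection*{Outline of the paper}
\begin{itemize}
\item In Section~\ref{sec:notation} we recall strip decompositions and the core, and set up the charts used throughout.
\item In Section~\ref{sec:limits} we extend the action to singular matrices, bound the geometry of the core on compact sets, and prove Theorem~\ref{thm:structure} and Corollary~\ref{cor:genus0}.
\item In Section~\ref{sec:slit} we study the slit construction, and prove the first parts of Theorems~\ref{thm:universal} and~\ref{thm:main}.
\item In Section~\ref{sec:cover} we use the homology cover to prove their second parts.
\end{itemize}

\section{Notation and setup}\label{sec:notation}
Throughout, $\calH$ is a stratum with $Z\neq\emptyset$ and $P\ne\emptyset$, of dimension $d=2g+n-2\ge1$. We write $\omega(\gamma)$ for the period of a path~$\gamma$, and $|\gamma|$ for its length. The length of the shortest saddle connection of~$X$ is denoted by $\sys(X)$. Strata are orbifolds, and all local statements refer to orbifold charts. Since periods are local coordinates, a continuous path of flat surfaces whose periods are constant under parallel transport is a constant path. We refer to this fact as {\em rigidity of periods}.

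We use three standard properties of Hausdorff dimension, see~\cite{Falconer}. It does not increase under locally Lipschitz maps, the dimension of a countable union is the supremum of the dimensions, and $\dimH(B\times E)=k+\dimH E$ for any non-empty open set $B\subseteq\RR^k$.

\subsubsection*{Strip decompositions}
Let $\Omega_0:=\{z\in\CC^d:\Re z_j>0\text{ for all }j\}$. We recall the infinite zippered rectangle construction.

\begin{prop}[{\cite[Sec.~3]{Boissy}, see also \cite{BS,HKK}}]\label{prop:strips}
Suppose that $X\in\calH$ has no vertical saddle connection. Then every vertical separatrix tends to a pole, and these separatrices cut $X\setminus P$ into finitely many half-planes and $d$ infinite strips. Each boundary line of each piece contains exactly one zero. The saddle connections $\sigma_1,\dots,\sigma_d$ crossing the strips from left to right form a basis of $H_1(X\setminus P,Z;\ZZ)$. Keeping the pattern of gluings and varying $z_j=\omega(\sigma_j)$ defines a holomorphic map $S:\Omega_0\to\calH$.
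\end{prop}
We call $S$ a {\em strip chart}. There are finitely many patterns of gluings, and hence finitely many strip charts. The $z_j$ are period coordinates, so that if $X_k\to S(z)$, then for large~$k$ we have $X_k=S(z^k)$ with $z^k\to z$.

Let $\Omega\subset\CC^d$ be the set of those $z$ for which all $z_j$ lie in one open half-plane bounded by a line through~$0$. This set is open and $G$-invariant.

\begin{lm}\label{lm:chart}
A strip chart extends to a map $S:\Omega\to\calH$ for which the $z_j$ are period coordinates, and $S(hz)=hS(z)$ for all $h\in G$. The period of any saddle connection of $S(z)$ has the form
\begin{equation}\label{eq:sum}
\pm(z_{j_1}+\dots+z_{j_r}),\qquad r\ge1 .
\end{equation}
For $z\in\Omega_0$, the indices $j_1,\dots,j_r$ list the strips that it crosses, with repetitions.
\end{lm}
\begin{proof}
For $z\in\Omega$, the unit complex numbers $\lambda$ with $\lambda^{-1}z\in\Omega_0$ form a non-empty arc. By rigidity of periods, $\lambda S(\lambda^{-1}z)$ is constant on this arc, and we define $S(z)$ to be this surface. If $h_\tau$ is a path in~$G$ from the identity to~$h$, then $h_\tau^{-1}S(h_\tau z)$ is constant for the same reason, which gives equivariance.

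It is enough to prove~\eqref{eq:sum} for $z\in\Omega_0$. A saddle connection is then not vertical, and we orient it from left to right. It cannot enter a half-plane, as it would never leave it. If it enters the $j$-th strip at signed height~$a$ above the left zero, and exits at signed height~$b$ above the right zero, then this piece has period $z_j+i(b-a)$. The gluings preserve these heights, which vanish at both endpoints, and so the sum telescopes.
\end{proof}

\subsubsection*{The core}
A subset of $X\setminus P$ is {\em convex} if it contains every locally geodesic segment whose endpoints it contains. The core $C(X)$ is the smallest convex set containing~$Z$. It contains all saddle connections, and its formation commutes with the action of~$G$.

\begin{prop}[{\cite[Sec.~2]{HKK}, \cite[Sec.~4]{TahCount}}]\label{prop:core}
The core is a connected finite complex with vertex set~$Z$, whose edges are saddle connections and whose faces are Euclidean triangles. Each component of $X\setminus C(X)$ is a disk containing exactly one pole.
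\end{prop}
Thus the topological boundary $\partial C(X)$ is the union of those edges that have no triangle on at least one side. These are the boundary saddle connections, and there is at least one of them since $d\ge1$. If all periods of~$X$ are real, there are no triangles, and the core is a finite union of horizontal saddle connections.

\section{Limit points of orbits}\label{sec:limits}
\subsection{Singular matrices}
We first define the surfaces $AX$ that appear in Theorem~\ref{thm:structure}.

\begin{lm}\label{lm:singular}
The set $\Mat(X)$ is open in the manifold with boundary $\{A\ne0:\det A\ge0\}$. The orbit map of~$X$ has a unique continuous extension $A\mapsto AX$ to $\Mat(X)$. It is given in period coordinates by applying $A$ to the periods, and $h(AX)=(hA)X$ for $h\in G$. If $z\in\Omega_0$, then $d_t\in\Mat(S(z))$ and $d_tS(z)=S(d_tz)$ for all $t\ge0$.
\end{lm}
\begin{proof}
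Let $A\in\Mat(X)$ have rank one. No saddle connection is parallel to the line $\ker A$. Applying Proposition~\ref{prop:strips} to a rotation of~$X$, we write $X=S(z)$, with all $z_j$ strictly on one side of $\ker A$. Then all $Az_j$ lie on one open ray, so that $Az\in\Omega$. Thus $A'z\in\Omega$ for all $A'$ near~$A$. By~\eqref{eq:sum}, such an $A'$ does not kill the period of any saddle connection, which proves openness.

The map $A'\mapsto S(A'z)$ is real-analytic near~$A$, and agrees with the orbit map on~$G$ by Lemma~\ref{lm:chart}. Since $G$ is dense in $\Mat(X)$, these local extensions agree with each other and are equivariant. The last claim is the case of a vertical kernel.
\end{proof}
By continuity, $AX\in\ol{GX}$ for all $A\in\Mat(X)$.

\subsection{Bounds for the core}
The next Lemma is the reason why the dynamics differs from that on holomorphic strata.

\begin{lm}\label{lm:bounds}
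Every point of $\calH$ has a neighborhood on which, for some constant~$L$,
\begin{enumerate}
\item all saddle connections have length at least $1/L$;
\item all boundary saddle connections have length at most~$L$;
\item the core has area at most~$L$.
\end{enumerate}
\end{lm}
\begin{proof}
A surface has countably many saddle connections. After a rotation, it thus suffices to consider the surfaces $X=S(z)$ with $z$ in a compact subset of~$\Omega_0$. By~\eqref{eq:sum}, every saddle connection has length at least $\min_j\Re z_j$, which gives~(1).

By convexity, the core meets each vertical separatrix in an initial segment. If a boundary saddle connection crosses a separatrix, then the nearby points of the separatrix on one side of the crossing are outside the core. The crossing is thus the endpoint of that initial segment. It follows that a boundary saddle connection crosses each separatrix at most once. The number~$r$ in~\eqref{eq:sum} is then at most one more than the number of vertical separatrices, which gives~(2).

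For (3), define $\phi:X\setminus P\to\RR_{\ge0}$ to be the vertical distance to $\sigma_j$ on the $j$-th strip, and the distance to the boundary zero on each half-plane. These definitions agree along the separatrices. The function $\phi$ vanishes on~$Z$, and is Lipschitz with constant $\max_j|z_j|/\Re z_j$. By~(2) we have $\phi\le\rho$ on $\partial C(X)$, with $\rho$ independent of~$z$. From any point with $\phi>\rho$ there is a ray to a pole along which $\phi$ increases. This ray does not meet $\partial C(X)$, and so the point is not in the core. Therefore
\[
\area C(X)\le\area\{\phi\le\rho\}=2\rho\sum_j\Re z_j+\frac{\pi\rho^2}{2}N,
\]
where $N$ is the number of half-planes.
\end{proof}

When the boundary is horizontal, the area of the core in turn controls the strip coordinates.

\begin{lm}\label{lm:rectangle}
Let $z\in\Omega_0$, and suppose that all boundary saddle connections of $X=S(z)$ are horizontal. Then $\Re z_j\cdot|\Im z_j|\le\area C(X)$ for all~$j$.
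\end{lm}
\begin{proof}
Suppose that $\Im z_j\ne0$. The open rectangle in the $j$-th strip with diagonal~$\sigma_j$ is a union of horizontal segments, each of which meets $\sigma_j\subseteq C(X)$. Since $\partial C(X)$ is a finite union of horizontal saddle connections, all but finitely many of these segments are disjoint from it, and are thus contained in the core.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:structure} and Corollary~\ref{cor:genus0}}
\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(1) The periods of~$X$ span $\RR^2$, so that $A\mapsto AX$ is an immersion by Lemma~\ref{lm:singular}. To see that it is proper, suppose that $A_kX\to W\in\calH$. Choose $h_k\in G$ with $h_k-A_k\to0$ and $h_kX\to W$. If $\gamma,\gamma'$ are non-parallel boundary saddle connections of~$X$, then $h_k\omega(\gamma)$ and $h_k\omega(\gamma')$ are bounded by Lemma~\ref{lm:bounds}(2). Thus a subsequence of $h_k$, and hence of~$A_k$, converges to a matrix~$A$ with $\det A\ge0$. By Lemma~\ref{lm:bounds}(1), we have $|A\omega(\sigma)|\ge1/L$ for every saddle connection~$\sigma$ of~$X$, and so $A\in\Mat(X)$. This proves properness. The image is then closed, contains $GX$, and is contained in $\ol{GX}$.

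(2) The right-hand side is contained in $\ol{GX}$, since this set is closed and $G$-invariant. Conversely, suppose that $h_kX\to W$, and write
\[
h_k=\lambda_k\,d_{t_k}u_{s_k},\qquad \lambda_k\in\CC^*,\quad t_k>0,\quad s_k\in\RR .
\]
The matrix $h_k$ multiplies the period of any boundary saddle connection by~$\lambda_k$. By Lemma~\ref{lm:bounds}(1),(2) we may therefore assume that $\lambda_k\to\lambda\in\CC^*$.

Choose $r\in\RR$ such that $W':=u_r\lambda^{-1}W$ has no vertical saddle connection, and write $W'=S(w)$ with $w\in\Omega_0$. Since $u_rd_t=d_tu_{rt}$, the surfaces $Y_k:=u_{s_k+rt_k}X\in UX$ satisfy $d_{t_k}Y_k\to W'$. For large $k$ we thus have $d_{t_k}Y_k=S(w^k)$ with $w^k\to w$, that is
\[
Y_k=S(z^k),\qquad z^k:=d_{t_k}^{-1}w^k\in\Omega_0 .
\]
The real parts $\Re z_j^k=\Re w_j^k$ converge to positive numbers. The surface $Y_k$ has horizontal boundary saddle connections, and its core has the same area~$a$ as that of~$X$. By Lemma~\ref{lm:rectangle} the imaginary parts of $z^k$ are bounded. After passing to a subsequence, $z^k\to z\in\Omega_0$, and $Y:=S(z)$ lies in~$\ol{UX}$.

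If $a=0$, then $z^k$ is real, so that $w=z$, and we set $t:=1$. If $a>0$, then the area $t_ka$ of the core of $d_{t_k}Y_k$ is bounded by Lemma~\ref{lm:bounds}(3), and we may assume that $t_k\to t\ge0$. In both cases $w=d_tz$. By Lemma~\ref{lm:singular}, we have $d_t\in\Mat(Y)$ and $W'=d_tY$. Finally,
\[
W=\lambda\,u_{-r}d_tY=\lambda\,d_t(u_{-rt}Y),
\]
which has the required form.

For the dimension bound, note that $(\lambda,t,Y)\mapsto\lambda d_tY$ is smooth for $t>0$. For $t=0$ it is given in each strip chart by the smooth map $(\lambda,z)\mapsto\lambda S(\Re z)$.
\end{proof}

\begin{rem}
By Lemma~\ref{lm:singular}, the directions of the saddle connections of~$X$ form a closed subset of $\RR\mathbb P^1$. The components of its complement correspond to the boundary components of $\Mat(X)$. If the core contains a cylinder, then there are infinitely many of them.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:genus0}]
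Case~(1) is immediate. In case~(2), a horizontal trajectory through an interior point of the core stays in the core. On a sphere there are no recurrent trajectories other than closed ones, so that by the structure theory of trajectories~\cite[Sec.~11]{Strebel} the core is a union of horizontal saddle connections and finitely many horizontal cylinders. If there are no cylinders, then all periods are real. By rigidity of periods, $u_s$ and $d_t$ then fix~$X$, and $\ol{GX}=\CC^*X$.

Otherwise we argue as for compact surfaces in~\cite{SW}. Let $c_i$ and $b_i$ be the circumferences and heights of the cylinders. Twisting the cylinders defines a map from the torus $\prod_i\RR/c_i\ZZ$ to~$\calH$. By rigidity of periods, $u_sX$ is the image of the point $(sb_i)_i$. By Kronecker's theorem, $\ol{UX}$ is the image of a subtorus~$\TT$ of dimension~$k$. Theorem~\ref{thm:structure}(2) now presents $\ol{GX}$ as a real-analytic image of an open subset of $\CC^*\times[0,\infty)\times\TT$. For $t>0$ this map is an immersion: the period of a boundary saddle connection determines~$\lambda$, and the periods of the cross curves of the cylinders then determine $t$ and the twists.
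\end{proof}

\section{The slit construction}\label{sec:slit}
\subsection{The space of slits}
Let $\calH_0$ be a stratum of holomorphic differentials of genus $g\ge2$, with $n$ zeroes. Let $\calS$ be the space of pairs $\xi=(q,I)$, where $q\in\calH_0$, and $I$ is a closed straight segment that starts at the first zero and meets no zero afterwards. Such a segment is embedded, because a trajectory that returns to a regular point is periodic. We denote its endpoint by~$p$ and its period by $v\in\CC^*$. The periods of~$q$ together with~$v$ are local coordinates on~$\calS$, which thus has dimension $2g+n$. The group $G$ acts on~$\calS$.

Fix $a,\ell>0$, and let $\calS_\ell\subset\calS$ be the locus where $q$ has area~$a$ and $v=\ell$. It is $U$-invariant. It is also an open subset of the finite cover of the area~$a$ locus of $\calH_0$ given by choosing a rightward separatrix at the first zero. The map
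\begin{equation}\label{eq:product}
\CC^*\times\RR_{>0}\times\calS_\ell\longrightarrow\calS,\qquad(\lambda,t,\xi)\longmapsto\lambda\,d_t\xi
\end{equation}
is a diffeomorphism, since we recover $\lambda=v/\ell$ and $t=\area(q)/(a|\lambda|^2)$ from the image.

Now let $q$ have area~$a$, let $\hat q$, $E$ and $E_\ell$ be as in the introduction, and let $\ell$ be less than the length of the chosen separatrix. Then $\hat q$ is a point $\xi\in\calS_\ell$, and the closure of $U\xi$ in $\calS_\ell$ is~$E_\ell$. Every element of~$G$ has the form $\lambda d_tu_s$, and so~\eqref{eq:product} identifies
\begin{equation}\label{eq:closure}
\ol{G\xi}\ \cong\ \CC^*\times\RR_{>0}\times E_\ell ,
\end{equation}
where the closure is taken in~$\calS$. The set $E$ maps onto $\ol{Uq}$ under a finite cover, and it is the increasing union of the sets~$E_{1/k}$. Therefore
\begin{equation}\label{eq:dimlimit}
\dimH E_\ell\le\dimH\ol{Uq},\qquad\lim_{\ell\to0}\dimH E_\ell=\dimH\ol{Uq}.
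\end{equation}

We will use covers to change the genus.
\begin{lm}\label{lm:coverdim}
If $\tilde q\to q$ is a connected unramified cover, then $\dimH\ol{U\tilde q}=\dimH\ol{Uq}$.
\end{lm}
\begin{proof}
The covers of a given degree of surfaces in~$\calH_0$, with labeled zeroes, form a finite cover of~$\calH_0$. This space maps to the stratum of~$\tilde q$, equivariantly, and by injective linear maps in period coordinates. Recall Masur's criterion: a set of surfaces in a holomorphic stratum is relatively compact if their areas are bounded above and their systoles are bounded below, see~\cite{MT}. Since $\sys(\tilde q)=\sys(q)$, the map is proper. Thus both closures are images of the same horocycle orbit closure under immersions.
\end{proof}

\subsection{Attaching the poles}
Fix a flat surface $R$ with poles and with real periods, and a saddle connection $J\subset R$ of period~$1$ joining two distinct zeroes. Given $(q,I)\in\calS$, let $K$ be the compact surface obtained by cutting $q$ along~$I$. Its boundary consists of two {\em banks}. We cut $vR$ along~$J$, and glue the left bank of each slit to the right bank of the other by a translation. The result is a flat surface $\Gamma(q,I)$, which is topologically the connected sum of $q$ and~$R$. It has the same poles as~$R$, and both endpoints of~$I$ become zeroes, so that the two banks are saddle connections. This defines a continuous map $\Gamma:\calS\to\calH$ to a stratum. For $(q,I)\in\calS_\ell$ we have $\Gamma(q,I)=q\#_\ell R$.

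\begin{lm}\label{lm:glue}
Let $X=\Gamma(q,I)$.
\begin{enumerate}
\item Every saddle connection of~$X$ is either contained in~$K$, or is one of the finitely many saddle connections of~$vR$.
\item The core of $X$ contains~$K$, and all boundary saddle connections of $X$ are parallel to~$v$.
\item The map $\Gamma$ is a $G$-equivariant immersion.
\item If $R$ is the plane with two marked points, then $\Gamma$ is an open embedding.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Consider a maximal open subsegment of a saddle connection that lies outside~$K$. It is a straight segment of $vR$ whose endpoints are zeroes or points of~$J$. By convexity it lies in $C(vR)$, which is a finite union of saddle connections parallel to~$J$. It is thus one of them.

(2) Each component of $X\setminus C(X)$ is disjoint from the banks and contains a pole, and so is disjoint from~$K$. A boundary saddle connection contained in~$K$ is therefore a bank. By~(1), the others are saddle connections of~$vR$.

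(3) Saddle connections generate the relative homology of~$X$. By~(1), the periods of~$X$ are thus real linear combinations of $v$ and the periods of~$q$, with locally constant coefficients. This linear map is injective, because paths contained in~$K$ generate the homology of~$q$ relative to its zeroes and~$p$. Since the coefficients are real, the path $h_\tau^{-1}\Gamma(h_\tau\xi)$ has constant periods for any path $h_\tau$ in~$G$. Equivariance follows by rigidity of periods.

(4) Here $X$ has $n+1$ zeroes and one pole, so that $\dim\calH=2g+n=\dim\calS$, and $\Gamma$ is open by~(3). All saddle connections of~$X$ lie in~$K$. The complement of~$K$ is connected and unbounded, so that it does not meet any triangle of the core. Thus $C(X)=K$. We recover $(q,I)$ from~$X$ by gluing together the two boundary saddle connections of the core, with the labels of the zeroes giving the orientation of~$I$. Hence $\Gamma$ is injective.
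\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(1)]
By Lemma~\ref{lm:glue}(3),(4), the intersection of $\ol{GX}$ with the open set $\Gamma(\calS)$ is $\Gamma(\ol{G\xi})$. It is dense in $\ol{GX}$ because it contains $GX$, and it is described by~\eqref{eq:closure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $q\in\OM_g(1^{2g-2})$ be a connected unramified cover of degree $g-1$ of the surface in Theorem~\ref{thm:CSW}. By Lemma~\ref{lm:coverdim} and~\eqref{eq:dimlimit}, we have $5<\dimH E_\ell<6$ for small~$\ell$. Attaching the plane adds $2\pi$ to the angle at each endpoint of the slit, and so gives a surface $X\in\OM_g(2,1^{2g-2},-2)$. By Theorem~\ref{thm:universal}(1), an open dense subset of $\ol{GX}$ has dimension $3+\dimH E_\ell\in(8,9)$. On the other hand, every non-empty open subset of a countable union of $C^1$ submanifolds has integer dimension.
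\end{proof}

\section{The dimension of the entire orbit closure}\label{sec:cover}
A sequence $u_{s_k}(q\#_\ell R)$ may converge while $u_{s_k}q$ diverges, since a short saddle connection of $u_{s_k}q$ is destroyed when the slit cuts it. We now show that in the homology cover the slit cannot cut all of its lifts.

Let $\pi:\tilde q\to q$ be the cover with deck group $H_1(q;\ZZ/2)$, and let $a$ be the area of~$q$. Let $\tilde I\subset\tilde q$ be the horizontal slit of length~$\ell$, and let $X=\tilde q\#_\ell R$. The image $I:=\pi(\tilde I)$ is a horizontal segment that starts at a zero and meets no zero afterwards, and so it is embedded.

\begin{prop}\label{prop:systole}
Let $\delta:=\min\{\ell,\,a/(8\ell)\}$. Then for all $s\in\RR$
\[
\sys(u_sq)\ge\min\{\delta,\ \sys(u_sX)\}.
\]
\end{prop}
\begin{proof}
Since $u_s$ commutes with the construction and preserves $a$ and~$\ell$, we may assume that $s=0$. Let $\gamma$ be a saddle connection of~$q$ with $|\gamma|<\delta$. It suffices to find a lift of~$\gamma$ whose interior is disjoint from~$\tilde I$, as this lift is then a saddle connection of~$X$ of the same length. Suppose that there is none.

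If $\gamma$ shared a subsegment with~$I$, it would contain~$I$, which is impossible as $|\gamma|<\ell$. Thus $\gamma\cap I$ is finite, and $T:=I\cup\gamma$ is a connected finite graph. Every lift of~$\gamma$ meets~$\tilde I$, and every lift of~$I$ meets some lift of~$\gamma$. Hence $\pi^{-1}(T)$ is connected, which means that
\[
H_1(T;\ZZ/2)\longrightarrow H_1(q;\ZZ/2)
\]
is surjective. A simple closed curve disjoint from~$T$ then has zero intersection number mod~$2$ with every class, and so is separating. If a component of the complement of a regular neighborhood of~$T$ had positive genus or two boundary components, it would contain a non-separating curve, because $T$ is connected. Thus every component~$D$ of $q\setminus T$ is a disk.

On such a disk we write $\omega=d(x+iy)$, with $y$ vanishing at some boundary point. The boundaries of all the disks together traverse each edge of~$T$ twice. Since $I$ is horizontal, $|y|\le2|\gamma|$ on~$\partial D$. By Stokes' theorem,
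\[
a=\sum_D\left|\int_{\partial D}y\,dx\right|\le2|\gamma|\cdot2(\ell+|\gamma|)<8\ell\delta\le a,
\]
which is a contradiction.
\end{proof}

\begin{prop}\label{prop:upper}
We have $\dimH\ol{UX}\le\dimH\ol{Uq}$.
\end{prop}
\begin{proof}
Fix countable covers of~$\calH$ and of the stratum of~$q$ by period charts, all defined by integral bases of homology. Let $\Lambda\subset\RR$ be the countable group generated by the periods of $\ell R$. Note that $\ell\in\Lambda$. We claim that the coordinate vector of any $Y\in\ol{UX}$ in one of these charts has the form
\begin{equation}\label{eq:affine}
Bw+c,
\end{equation}
where $w$ is the coordinate vector of a point of $\ol{Uq}$ in one of the charts, $B$ is an integer matrix, and $c\in\Lambda^d$. There are only countably many choices for the charts, for~$B$ and for~$c$, and so the claim implies the Proposition.

Write $Y=\lim u_{s_k}X$. By Lemma~\ref{lm:bounds}(1) and Proposition~\ref{prop:systole}, the systoles of the surfaces $q_k:=u_{s_k}q$ are bounded below. By Masur's criterion we may assume that $q_k\to q'\in\ol{Uq}$. The relative homology of $Y$ is generated by saddle connections. It is thus enough to show that the period of any saddle connection~$\sigma$ of~$Y$ is the sum of the period of an integral relative homology class of~$q'$ and an element of~$\Lambda$.

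For large~$k$, $\sigma$ persists as a saddle connection $\sigma^k$ of $u_{s_k}X$, with $\omega(\sigma^k)\to\omega(\sigma)$. We apply Lemma~\ref{lm:glue}(1). If infinitely many of the $\sigma^k$ are among the finitely many saddle connections of~$\ell R$, then $\omega(\sigma)\in\Lambda$.

Otherwise, for large $k$, $\sigma^k$ is a straight segment of $u_{s_k}\tilde q$, each of whose endpoints is a zero or the endpoint of the slit. We project it to~$q_k$, and attach a copy of the projected slit at each endpoint that is not a zero. This gives a path $\beta_k$ between zeroes of~$q_k$, of bounded length, such that
\[
\omega(\sigma^k)-\omega(\beta_k)\in\{0,\pm\ell\}.
\]
A triangulation of~$q'$ by saddle connections persists on $q_k$ for large~$k$. It gives piecewise affine homeomorphisms $q_k\to q'$ that preserve the zeroes, are uniformly Lipschitz, and under which the periods of $q_k$ converge to those of~$q'$. The images of the $\beta_k$ have bounded length, and so represent finitely many relative homology classes of~$q'$. Along a subsequence this class is a fixed class~$\beta$, and the difference above is constant. In the limit $\omega(\sigma)-\omega(\beta)\in\{0,\pm\ell\}$, which proves the claim.
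\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}(2)]
By Lemma~\ref{lm:glue}(2), the boundary saddle connections of~$X_\ell$ are horizontal. Theorem~\ref{thm:structure}(2) and Proposition~\ref{prop:upper} then give
\[
\dimH\ol{GX_\ell}\le3+\dimH\ol{UX_\ell}\le3+\dimH\ol{Uq}.
\]
For the lower bound, let $\xi=(\tilde q,\tilde I)$, and let $\tilde E_\ell$ be the set $E_\ell$ defined for~$\tilde q$. Since $\Gamma$ is continuous and equivariant, $\ol{GX_\ell}$ contains $\Gamma(\ol{G\xi})$. Since $\Gamma$ is an immersion, this set has dimension $3+\dimH\tilde E_\ell$ by~\eqref{eq:closure}. By~\eqref{eq:dimlimit} and Lemma~\ref{lm:coverdim}, this number tends to $3+\dimH\ol{Uq}$ as $\ell\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $g':=g-17$ and $m:=2g'-2+\sum p_i\ge0$. The stratum $\OM_{g'}(m,0,-p_1,\dots,-p_k)$ is non-empty because $\sum p_i\ge2$, see~\cite{Boissy}. Applying $d_0$ to a surface in it that has no vertical saddle connection gives a surface~$R$ in the same stratum, with real periods. The core of~$R$ is a connected graph with two vertices, and so some saddle connection~$J$ joins the two zeroes. We rescale $R$ so that $J$ has period~$1$.

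Let $q$ be the genus two surface of Theorem~\ref{thm:CSW}. Its homology cover $\tilde q$ has degree~$16$, and hence genus~$17$. Thus $X_\ell=\tilde q\#_\ell R$ has genus~$g$, and poles of orders $p_1,\dots,p_k$. Since $8.5\le3+\dimH\ol{Uq}<9$, Theorem~\ref{thm:universal}(2) shows that $8<\dimH\ol{GX_\ell}<9$ for all sufficiently small~$\ell$.
\end{proof}

\end{document}
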